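\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\FF{{\mathbb F}} \def\NN{{\mathbb N}} \def\QQ{{\mathbb Q}} \def\SS{{\mathfrak S}}
\def\cB{\mathcal B} \def\cH{\mathcal H} \def\cE{\mathcal E}
\def\cM{\mathcal M} \def\cN{\mathcal N}
\def\tH{\widetilde H} \def\tchi{\widetilde\chi}
\def\Hom{\operatorname{Hom}} \def\End{\operatorname{End}} \def\rad{\operatorname{rad}}
\def\cleq{\preccurlyeq}

\begin{document}

\title[Hecke algebra action at an arbitrary parameter]{Hecke algebra action on the Stanley-Reisner ring of the Coxeter complex at an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang realized the noncommutative Hall-Littlewood symmetric functions by quotients of the Stanley-Reisner ring of the Boolean algebra that are projective over the $0$-Hecke algebra. We determine how far this result extends to the Hecke algebra with any parameter $q$, over any field, for any finite Coxeter group. We show that the coinvariant algebra is the regular representation exactly when $q$ is not a root of the Poincar\'e polynomial. We classify its projective multigraded components in all types; in type A they are indexed by the rims of $e$-cores and their reverses. We also decide when a rank-selected coinvariant algebra is isomorphic to the corresponding parabolic module.
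\end{abstract}

\section{Introduction}

Fix a field $\FF$ and an element $q\in\FF$. The Stanley-Reisner ring $\FF[\cB_n]$ of the Boolean algebra has a generator $y_A$ for each subset $A$ of $[n]:=\{1,\ldots,n\}$, with $y_Ay_B=0$ when neither set contains the other. Its rank polynomials are $\theta_i:=\sum_{|A|=i}y_A$. Let $\alpha$ be a composition of $n$, and let $D(\alpha)\subseteq[n-1]$ be its set of partial sums. Let $I_\alpha$ be the ideal generated by the $\theta_i$ with $i\in D(\alpha)\cup\{n\}$ and the $y_A$ with $|A|\notin D(\alpha)\cup\{n\}$. Then
\[
\FF[\cB_n]/I_\alpha=\bigoplus_{\beta\cleq\alpha}Q_\beta ,
\]
where $\beta\cleq\alpha$ means $D(\beta)\subseteq D(\alpha)$, and the \emph{ribbon module} $Q_\beta$ is the component of multidegree $\underline t^{D(\beta)}:=\prod_{i\in D(\beta)}t_i$. Huang~\cite[Theorem~1.1]{Huang} proved that this quotient is a projective module for the $0$-Hecke algebra $H_n(0)$, with noncommutative characteristic $\sum_{\beta\cleq\alpha}\underline t^{D(\beta)}\mathbf s_\beta$. This sum specializes to the noncommutative Hall-Littlewood function of Bergeron and Zabrocki~\cite{BZ}.

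In \cite[\S5.2]{Huang} an action of the Hecke algebra $H_W(q)$ is sketched for every finite Coxeter group $W$. It is stated there that the coinvariant algebra is the regular representation when $q=0$, and also when $q$ avoids a finite set that is left undetermined. Later work has extended the case $q=0$ to ordered set partitions~\cite{HR}, built exact complexes of ribbon modules at $q=0$~\cite{AL}, related generic skew Specht modules to $0$-Hecke modules~\cite{KLO}, and studied the dimensions of ribbon modules modulo a prime~\cite{HuangDim}. To our knowledge, the module structure of these quotients at the exceptional values of $q$ has not been determined. These values include the modular case of the symmetric group.

Our first theorem treats every $q$ in type A. Let $e$ be the least positive integer with $1+q+\cdots+q^{e-1}=0$, and put $e:=\infty$ if there is none. Define
\[
\cM:=\begin{cases}
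\{1\}, & \text{if } e=\infty,\\
\{1,e\}, & \text{if } e<\infty \text{ and } \operatorname{char}\FF=0,\\
\{1,e,ep,ep^2,\ldots\}, & \text{if } e<\infty \text{ and } \operatorname{char}\FF=p>0.
\end{cases}
\]
Call $\alpha=(\alpha_1,\ldots,\alpha_r)$ \emph{admissible} if, for all $m\in\cM$ and $m'\in\cM\cup\{\infty\}$ with $m<m'$,
\begin{itemize}
\item[(A1)] $\sum_i(\alpha_i\bmod m)<m$, and
\item[(A2)] $N_\alpha(m,m'):=\{i:(\alpha_i\bmod m')\geq m\}$ is an interval, possibly empty.
\end{itemize}
Here $a\bmod\infty:=a$. In the number system with place values $\cM$, these conditions say that the parts add without carries, and that the parts with a nonzero digit in any given range of places are consecutive.

\begin{theorem}\label{thm1}
Let $\alpha$ be a composition of $n$. Over the Hecke algebra $H_n(q)$ the following hold.
\begin{itemize}
\item[(i)] The ribbon module $Q_\alpha$ is projective if and only if $\alpha$ or its reverse is the rim of an $e$-core.
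\item[(ii)] The quotient $\FF[\cB_n]/I_\alpha$ is projective if and only if $n<e$.
\item[(iii)] The quotient $\FF[\cB_n]/I_\alpha$ is isomorphic to the $q$-permutation module $M_\alpha$ if and only if $\alpha$ is admissible.
\end{itemize}
\end{theorem}

Here an \emph{$e$-core} is a partition with no hook length divisible by $e$, and every partition is an $\infty$-core. The \emph{rim} of a partition is the ribbon along its outer boundary, recorded by its row lengths from bottom to top. The module $M_\alpha$ is induced from the trivial module of the parabolic subalgebra of type $\alpha$.

At $q=0$ one has $e=\infty$, so all three properties always hold. The module $M_\alpha$ then has characteristic $\mathbf h_\alpha=\sum_{\beta\cleq\alpha}\mathbf s_\beta$~\cite{KT}, so $Q_\beta$ has characteristic $\mathbf s_\beta$ by M\"obius inversion. This recovers Huang's result. For other $q$ the order of the parts matters. For example, if $q=1$ and $\operatorname{char}\FF=2$, then $(1,2,4)$ is admissible and $(2,1,4)$ is not, although their permutation modules are isomorphic.

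Now let $(W,S)$ be a finite Coxeter system with Coxeter complex $\Delta$ and Hecke algebra $\cH:=H_W(q)$. For $J\subseteq S$, let $\Delta_J$ be the rank-selected subcomplex and $\Theta_J$ its set of rank polynomials. Then
\[
R_J:=\FF[\Delta_J]/(\Theta_J)=\bigoplus_{I\subseteq J}Q_I .
\]
Let $C_J$ be the parabolic $\cH$-module spanned by the faces of type $J$. Let $W_K(z)$ be the Poincar\'e polynomial of the parabolic subgroup $W_K$, and put $W(z):=W_S(z)$. We call $K\subseteq S$ \emph{critical} if the polynomial $W_K(z)/W_L(z)$ vanishes at $q$ for every $L\subsetneq K$; in particular, $\emptyset$ is critical. Finally, let $\Delta_I^K$ be the subcomplex of $\Delta_I$ fixed by $W_K$.

\begin{theorem}\label{thm2}
Let $I,J\subseteq S$.
\begin{itemize}
\item[(i)] The module $R_J$ is projective if and only if $W(q)\ne0$. The coinvariant algebra $R_S$ is isomorphic to $\cH$ if and only if $W(q)\neq0$.
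\item[(ii)] The module $Q_I$ is projective if and only if $\Delta_I^K$ is acyclic for every nonempty critical $K$.
\item[(iii)] The following are equivalent:
\begin{itemize}
\item[(a)] $R_J\cong C_J$ as $\cH$-modules;
\item[(b)] $\FF[\Delta_J]\cong\FF[\Theta_J]\otimes R_J$ as multigraded $\FF[\Theta_J]\otimes\cH$-modules;
\item[(c)] $\tH^i(\Delta_{I'}^K)=0$ for all critical $K$, all $I'\subseteq J$, and all $i<|I'|-1$.
\end{itemize}
\end{itemize}
\end{theorem}

Here (co)homology is reduced and has coefficients in $\FF$. The complex $\{\emptyset\}$ has $\tH^{-1}\ne0$, so it is not acyclic. Part (i) identifies the exceptional set of \cite[\S5.2]{Huang} as the set of roots of $W(z)$. We also make part (ii) explicit in all the remaining types.

\begin{theorem}\label{thm3}
Suppose that $W$ is irreducible and not of type A, and that $W(q)=0$. Then $Q_I$ is projective precisely in the following cases, where $E_6$ has Bourbaki's labels.
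\begin{itemize}
\item[(a)] $W=I_2(m)$ with $m$ odd, $e=2$, and $|I|=1$.
\item[(b)] $W=D_n$ with $n$ odd, $e=n$, and $I$ contains exactly one of the two fork nodes.
\item[(c)] $W=E_6$, $e=8$, and $I$ contains exactly one of the nodes $1,6$.
\item[(d)] $W=E_6$, $e=5$, and $I\setminus\{4\}$ is one of
\[
\{3\},\ \{1,3\},\ \{1,2,3\},\ \{1,2,3,6\},\ \{5\},\ \{5,6\},\ \{2,5,6\},\ \{1,2,5,6\}.
\]
\end{itemize}
\end{theorem}

Our method adapts tools from the modular representation theory of finite groups. The quotients in \S\ref{sec:Brauer} are modeled on the Brauer construction for $p$-permutation modules~\cite{Broue,Erdmann}. Proposition~\ref{prop:split} and Corollary~\ref{cor:complex} are Hecke algebra analogues of results of Bouc~\cite{Bouc}; see also \cite[Appendix~A]{BDR}. The link between projectivity and acyclic fixed point sets is classical for groups~\cite{Quillen,Webb}. In type A the critical subsets give the $e$-$p$-parabolic subgroups from the theory of vertices~\cite{DD,Whitley}. We prove the Hecke algebra versions that we need.

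The paper is organized as follows. Section~\ref{sec:Hecke} develops Brauer quotients for Hecke algebras. Section~\ref{sec:SR} applies them to the Stanley-Reisner ring and proves Theorem~\ref{thm2}, except for the necessity in part (ii). Section~\ref{sec:A} proves Theorem~\ref{thm1}. Section~\ref{sec:other} proves Theorem~\ref{thm3} and completes Theorem~\ref{thm2}. Section~\ref{sec:remarks} contains a remark and an open question.

\section{Representation theory of the Hecke algebra}\label{sec:Hecke}

In this section we give a test for a map between summands of parabolic modules to split. The standard facts on Coxeter groups and Hecke algebras that we use can be found in \cite{GP,Humphreys}.

\subsection{Coxeter groups}
Let $D(w):=\{s\in S:\ell(ws)<\ell(w)\}$. The shortest representatives of the cosets $wW_L$ form the set $W^L:=\{w:D(w)\cap L=\emptyset\}$. For $L\subseteq K$ we write
\[
[K:L]:=\sum_{u\in W_K\cap W^L}q^{\ell(u)},
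\]
which is the value at $q$ of the polynomial $W_K(z)/W_L(z)$. One has $W_K(z)=\prod_d[d]_z$, where $d$ runs over the degrees of $W_K$ and $[d]_z:=1+z+\cdots+z^{d-1}$. Hence $W_K(q)=0$ if and only if $e$ divides a degree of $W_K$.

A nonempty critical set $K$ satisfies $W_K(q)=0$. In particular, such a set can exist only if $W(q)=0$, which forces $q\neq0$. Since $[K:L']=[K:L][L:L']$, criticality can be tested on the maximal proper subsets $L$. It follows that $K$ is critical if and only if all its irreducible components are.

\subsection{Parabolic modules}
The algebra $\cH$ has a basis $\{T_w:w\in W\}$, with $T_uT_v=T_{uv}$ when the lengths add, and $(T_s+1)(T_s-q)=0$ for $s\in S$. The coefficient of $T_1$ in $T_uT_v$ is $q^{\ell(u)}\delta_{uv,1}$. The parabolic subalgebra $\cH_K$ is spanned by $\{T_w:w\in W_K\}$, and $\cH$ is free over it. Its \emph{trivial module} is $\FF$ with $T_w$ acting by $q^{\ell(w)}$.

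For $F\subseteq W$ put $T_F:=\sum_{w\in F}T_w$, and let $x_L:=T_{W_L}$. The \emph{parabolic module} $M_L:=\cH x_L$ is induced from the trivial $\cH_L$-module. It has the basis $\{T_F:F\in W/W_L\}$, and
\begin{equation}\label{eq:action}
T_sT_F=\begin{cases}
T_{sF}, & \text{if } \ell(sF)>\ell(F),\\
qT_F, & \text{if } sF=F,\\
(q-1)T_F+qT_{sF}, & \text{if } \ell(sF)<\ell(F).
\end{cases}
\end{equation}
Here the length of a coset is that of its shortest element. If $L\subseteq K$, then $x_K=\sum_{u\in W_K\cap W^L}T_ux_L$, so $M_K\subseteq M_L$.

Evaluation at $x_K$ identifies $\Hom_\cH(M_K,X)$ with $\{v\in X:T_sv=qv\text{ for all } s\in K\}$. By \eqref{eq:action}, when $X=M_L$ this space has a basis consisting of the sums of the $T_F$ over the $W_K$-orbits on $W/W_L$.

We also use the Mackey decomposition \cite[\S2.1, \S9.1]{GP}. The shortest coset $F$ in such an orbit has stabilizer $W_{K'}$ in $W_K$ for some $K'\subseteq K$, and $T_uT_F=T_{uF}$ for all $u\in W_K\cap W^{K'}$. Thus the orbit spans an $\cH_K$-module isomorphic to $\cH_Kx_{K'}$. The map $M_K\to M_L$ given by the orbit sum is the restriction of the map $M_{K'}\to M_L$ with $x_{K'}\mapsto T_F$.

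\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] The algebra $\cH$ is self-injective.
\item[(ii)] If $L\subseteq K$ and $[K:L]\ne0$, then $M_K$ is a direct summand of $M_L$.
\item[(iii)] If the inclusion $M_S\subseteq M_L$ splits, then $[S:L]\neq0$. In particular, the trivial module $M_S$ is projective if and only if $W(q)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_0$ be the longest element. The coefficient of $T_{w_0}$ in $T_uT_{v^{-1}w_0}$ is $0$ if $\ell(u)<\ell(v)$, and is $\delta_{u,v}$ if $\ell(u)=\ell(v)$. So this coefficient defines a Frobenius form, which gives (i). The map $M_L\to M_K$ with $x_L\mapsto x_K$ restricts to multiplication by $[K:L]$ on $M_K$. This gives (ii). When $K=S$, every map $M_L\to M_S$ is a scalar multiple of this one, which gives the first claim in (iii). The second claim is the case $L=\emptyset$, by (i) and (ii).
\end{proof}

\subsection{Brauer quotients}\label{sec:Brauer}
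We call any direct summand of a finite direct sum of parabolic modules a \emph{Young module}. Let $K$ be critical. A map $M_K\to X$ is \emph{negligible} if it is a sum of maps that factor through modules $M_L$ with $L\subsetneq K$. The \emph{Brauer quotient} of $X$ is
\[
X(K):=\Hom_\cH(M_K,X)/\{\text{negligible maps}\}.
\]
This is an additive functor of $X$, and $X(\emptyset)=X$. The space $X(K)$ is a right module over $\End_\cH(M_K)$.

\begin{lemma}\label{lem:fixed}
Let $K$ be critical. A map $y:M_K\to M_L$ is negligible if and only if the coefficient of $T_F$ in $y(x_K)$ vanishes for every $W_K$-fixed coset $F\in W/W_L$. Hence these cosets index a basis of $M_L(K)$.
\end{lemma}

\begin{proof}
The sum over an orbit with more than one element factors through an inclusion $M_K\subseteq M_{K'}$ with $K'\subsetneq K$. This proves the ``if'' part.

If $L'\subsetneq K$, then $W_K$ fixes no coset of $W_{L'}$, so every map $M_K\to M_{L'}$ is a linear combination of such orbit sums. Therefore, if $y$ is negligible, then $y(x_K)$ is a sum of vectors $\sum_{u\in W_K\cap W^{K'}}T_uv$ with $K'\subsetneq K$ and $v\in M_L$. For a fixed coset $F$, taking the coefficient of $T_F$ is an $\cH_K$-linear map to the trivial module. It sends each of these vectors to a multiple of $[K:K']=0$.
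\end{proof}

\begin{lemma}\label{lem:trace}
Let $K$ be critical and $q\neq0$. For $a\in\cE:=\End_\cH(M_K)$, let $\tau(a)$ be the coefficient of $T_1$ in $a(x_K)$.
\begin{itemize}
\item[(i)] The form $\tau$ vanishes on negligible maps, and $\tau(ab)=\tau(ba)$ for all $a,b\in\cE$.
\item[(ii)] If $Y$ is a Young module and $y:M_K\to Y$ is not negligible, then $\tau(\psi y)\ne0$ for some $\psi:Y\to M_K$.
\end{itemize}
\end{lemma}

\begin{proof}
The coset $W_K$ is fixed, so $\tau$ vanishes on negligible maps by Lemma~\ref{lem:fixed}. For each $W_K$-fixed coset $dW_L$ with $d\in W^L$, define
\[
\phi_d:M_K\to M_L,\quad x_K\mapsto T_dx_L,\qquad\qquad
\psi_d:M_L\to M_K,\quad x_L\mapsto T_{W_Ld^{-1}}.
\]
The second map exists because $W_Ld^{-1}=W_Ld^{-1}W_K$ is the union of a $W_L$-orbit on $W/W_K$. Since $\psi_d\phi_{d'}(x_K)=T_{d'}T_{W_Ld^{-1}}$, one has
\begin{equation}\label{eq:pair}
\tau(\psi_d\phi_{d'})=q^{\ell(d)}\delta_{d,d'}.
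\end{equation}
The $\phi_d$ give a basis of $M_L(K)$, so (ii) holds for $Y=M_L$. It then holds for direct sums and their summands.

If $L=K$, then $d$ normalizes $W_K$ and $\psi_d=\phi_{d^{-1}}$. So \eqref{eq:pair} becomes $\tau(\phi_d\phi_{d'})=q^{\ell(d)}\delta_{dd',1}$, which is symmetric in $d$ and $d'$. The $\phi_d$ span $\cE$ modulo the ideal of negligible maps, and (i) follows.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $X$ be an indecomposable Young module, and let $K$ be minimal such that $X$ is a direct summand of $M_K$. Then $K$ is critical and $X(K)\ne0$. In particular, a Young module whose Brauer quotients vanish at all nonempty critical sets is projective.
\end{lemma}

\begin{proof}
Such a $K$ exists by the Krull-Schmidt theorem, and it is critical by Lemma~\ref{lem:basic}(ii). Suppose that the projection $M_K\to X$ is negligible. Then $\mathrm{id}_X$ is a sum of maps that factor through modules $M_L$ with $L\subsetneq K$. One of these maps is invertible, because $\End_\cH(X)$ is local. This contradicts the minimality of $K$. The last claim follows since $M_\emptyset=\cH$.
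\end{proof}

\begin{proposition}\label{prop:split}
Let $f:X\to Y$ be a map of Young modules such that $f(K):X(K)\to Y(K)$ is injective for every critical $K$. Then $f$ is split injective.
\end{proposition}

\begin{proof}
First let $X$ be indecomposable, and choose $K$ as in Lemma~\ref{lem:vertex}. If $K=\emptyset$, then $X$ is projective, hence injective, and the injective map $f=f(\emptyset)$ splits. So assume $K\ne\emptyset$, which forces $q\ne0$. Fix $\iota:X\to M_K$ and $\pi:M_K\to X$ with $\pi\iota=\mathrm{id}_X$.

The $\cE$-module $X(K)$ is nonzero, so it has a nonzero element annihilated by $\rad\cE$. Represent this element by $y:M_K\to X$. Then $fy$ is not negligible, and Lemma~\ref{lem:trace}(ii) gives $\psi:Y\to M_K$ with $\tau(\psi fy)\ne0$. Put $\rho:=\psi f\pi\in\cE$.

Suppose that $f$ is not split injective. For every $a\in\cE$, the endomorphism $\pi a\psi f$ of $X$ is then not invertible, and hence is nilpotent. So $a\rho$ is nilpotent for every $a$, which means that $\rho\in\rad\cE$. Thus $y\rho$ is negligible, and
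\[
\tau(\psi fy)=\tau(\rho\,\iota y)=\tau(\iota y\,\rho)=0 .
\]
This is a contradiction.

In general write $X=X_1\oplus X'$ with $X_1$ indecomposable. By the first case, $Y=f(X_1)\oplus Y'$ for some $Y'$. The induced map $X'\to Y'$ is again injective on all Brauer quotients, so it splits by induction on the number of summands. The matrix of $f$ is triangular with split injective diagonal entries, so $f$ splits.
\end{proof}

\begin{corollary}\label{cor:complex}
Let $0\to X^0\to\cdots\to X^k\to0$ be a complex of Young modules with top cohomology $Q$. Suppose that for every critical $K$, the complex $X^\bullet(K)$ has no cohomology in degrees less than $k$. Then $X^k\to Q$ splits, and $Q(K)$ is the top cohomology of $X^\bullet(K)$.
\end{corollary}

\begin{proof}
This is clear if $k=0$. Otherwise $X^0\to X^1$ is split injective by Proposition~\ref{prop:split}. Replace these two terms by the Young module $X^1/X^0$. This changes neither the cohomology of the complex nor that of its Brauer quotients, and we conclude by induction.
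\end{proof}

\section{Stanley-Reisner ring of the Coxeter complex}\label{sec:SR}

In this section we resolve each $Q_I$ by parabolic modules and compute the Brauer quotients of this resolution.

\subsection{Definition of the action}
The faces of $\Delta$ are the cosets $wW_L$, ordered by reverse inclusion, and $wW_L$ has \emph{type} $S\setminus L$. The action of $W$ preserves types, so a fixed face is fixed pointwise. The subcomplex $\Delta_J$ consists of the faces whose type is contained in $J$. The rank polynomial $\theta_s\in\FF[\Delta]$ is the sum of the vertices of type $s$, and $\Theta_J:=\{\theta_s:s\in J\}$.

The ring $\FF[\Delta]$ is graded by $\NN^S$. If $\mathbf a\in\NN^S$ has support $I$, then the nonzero monomials of multidegree $\mathbf a$ correspond to the faces $F$ of type $I$. Sending each monomial to $T_F$ identifies this homogeneous component with
\[
C_I:=M_{S\setminus I}.
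\]
This defines the action of \cite[\S5.2]{Huang}. Multiplication by $\theta_s$ becomes the identity of $C_I$ if $s\in I$, and the inclusion $C_I\subseteq C_{I\cup\{s\}}$ otherwise. Hence the action commutes with every $\theta_s$, and
\[
R_J=\bigoplus_{I\subseteq J}Q_I,\qquad\text{where}\quad Q_I:=C_I\Big/\sum_{s\in I}C_{I\setminus\{s\}} .
\]

For $W=\SS_n$ we identify $S$ with $[n-1]$, and the vertices of type $i$ with the $i$-subsets of $[n]$. The action extends to $\FF[\cB_n]=\FF[\Delta][y_\emptyset,y_{[n]}]$ by linearity in the two extra variables. One has $\FF[\cB_n]/I_\alpha=R_{D(\alpha)}$, $Q_\alpha=Q_{D(\alpha)}$, and $M_\alpha=C_{D(\alpha)}$.

\subsection{Rank-selection}\label{sec:rank}
Let $C_I^\bullet$ be the augmented simplicial cochain complex of $\Delta_I$, shifted so that its term in degree $k$ is the direct sum of the $C_{I'}$ with $I'\subseteq I$ and $|I'|=k$. Its differential is an alternating sum of inclusions. Thus it is a complex of Young modules, with top cohomology $Q_I$ in degree $|I|$. The description of its cohomology below is classical; see \cite{Solomon,Bjorner,GS}, and \cite{Mathas} for Hecke algebras.

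Suppose that we are given subspaces $V_{I'}$ such that
\begin{equation}\label{eq:decomp}
C_I=\bigoplus_{I'\subseteq I}V_{I'}\qquad\text{for all } I\subseteq J.
\end{equation}
Then $C_I^\bullet$ is the direct sum, over $I'\subseteq I$, of $V_{I'}$ tensored with a shifted augmented cochain complex of the full simplex on $I\setminus I'$. The summands with $I'\ne I$ are contractible. If the $V_{I'}$ are submodules, they are contractible as complexes of $\cH$-modules.

Such subspaces always exist. The descent monomial $b_w:=T_wx_{S\setminus D(w)}\in C_{D(w)}$ equals $T_w$ plus longer terms, so the $b_w$ form a basis of $\cH$. By counting dimensions, $\{b_w:D(w)\subseteq I\}$ is a basis of $C_I$. So \eqref{eq:decomp} holds with $V_I$ the span of $\{b_w:D(w)=I\}$. Consequently $C_I^\bullet$ has cohomology only in its top degree, and $\dim Q_I=\#\{w:D(w)=I\}>0$.

Let $K$ be critical. The inclusion $C_{I'}\subseteq C_{I'\cup\{s\}}$ sends a face to the sum of the faces of type $I'\cup\{s\}$ that contain it. Hence Lemma~\ref{lem:fixed} gives
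\begin{equation}\label{eq:Brauer}
H^k\bigl(C_I^\bullet(K)\bigr)=\tH^{k-1}(\Delta_I^K).
\end{equation}

\subsection{Splitting and projectivity}

\begin{proposition}\label{prop:iso}
Conditions (a), (b), (c) of Theorem~\ref{thm2}(iii) are equivalent. They imply $[S:S\setminus J]\ne0$.
\end{proposition}

\begin{proof}
We compare them with the condition
\begin{itemize}
\item[(d)] the $\cH$-module map $C_I\to Q_I$ splits for every $I\subseteq J$.
\end{itemize}
Assume (d), and let $V_I\subseteq C_I$ be the image of a section. By induction on $|I|$, the $V_{I'}$ with $I'\subseteq I$ span $C_I$. A dimension count then gives \eqref{eq:decomp}. Hence multiplication $\FF[\Theta_J]\otimes\bigoplus_{I\subseteq J}V_I\to\FF[\Delta_J]$ is bijective in every multidegree, which is (b). Additive functors preserve contractible complexes, so (c) follows from \eqref{eq:Brauer}. Moreover, $C_\emptyset=M_S$ is a summand of $C_J$, so $[S:S\setminus J]\neq0$ by Lemma~\ref{lem:basic}(iii).

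Condition (c) implies (d) by \eqref{eq:Brauer} and Corollary~\ref{cor:complex}. Condition (b) implies (a), by taking the component of squarefree multidegree $J$.

It remains to deduce (d) from (a), for which we use the counting argument behind Miyata's theorem~\cite{Miyata}. Fix $I\subseteq J$. List the subsets $I_1,I_2,\ldots$ of $J$ in an order that extends inclusion and begins with the subsets of $I$. Put $X_i:=C_{I_1}+\cdots+C_{I_i}$ and $X_0:=0$. The basis $\{b_w\}$ shows that $X_i/X_{i-1}\cong Q_{I_i}$. By left exactness,
\[
\dim\Hom_\cH(Q_I,C_J)\leq\sum_i\dim\Hom_\cH(Q_I,Q_{I_i}),
\]
and equality requires every map $\Hom_\cH(Q_I,X_i)\to\Hom_\cH(Q_I,Q_{I_i})$ to be onto. Equality holds by (a). When $I_i=I$ one has $X_i=C_I$, so the identity of $Q_I$ lifts to a section.
\end{proof}

\begin{proposition}\label{prop:suff}
If $\Delta_I^K$ is acyclic for every nonempty critical $K$, then $Q_I$ is projective.
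\end{proposition}

\begin{proof}
The hypothesis of Corollary~\ref{cor:complex} holds for $C_I^\bullet$, by \S\ref{sec:rank} when $K=\emptyset$ and by \eqref{eq:Brauer} otherwise. So $Q_I$ is a Young module with $Q_I(K)=0$ for all nonempty critical $K$. Now apply Lemma~\ref{lem:vertex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
If $W(q)\ne0$, then only $\emptyset$ is critical. So every $Q_I$ is projective by Proposition~\ref{prop:suff}, and $R_S\cong C_S=\cH$ by Proposition~\ref{prop:iso}. Conversely, every $R_J$ has the trivial module $Q_\emptyset$ as a summand. If $R_J$ is projective, then $W(q)\ne0$ by Lemma~\ref{lem:basic}(iii).
\end{proof}

For the converse of Proposition~\ref{prop:suff} we begin with the smallest critical sets. Call $K$ \emph{primitive} if $W_K(q)=0$ and $W_L(q)\ne0$ for all $L\subsetneq K$. We write $\tchi$ for the reduced Euler characteristic.

\begin{proposition}\label{prop:nec}
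Suppose that $Q_I$ is projective and $K$ is primitive. Then $\Delta_I^K$ is acyclic. Moreover, if $g\in W$ normalizes $W_K$, then the subcomplex of $\Delta_I^K$ fixed by $g$ has $\tchi=0$.
\end{proposition}

\begin{proof}
Restrict $C_I^\bullet$ to $\cH_K$. If a face is not fixed by $W_K$, then neither is any face containing it. So the faces that are not fixed span a subcomplex $P^\bullet$. Its terms are direct sums of modules $\cH_Kx_{K'}$ with $K'\subsetneq K$, and these are projective by Lemma~\ref{lem:basic}(ii). The complex $C_I^\bullet$ is quasi-isomorphic to a shift of $Q_I$, which is also projective over $\cH_K$. Therefore $C_I^\bullet/P^\bullet$ is quasi-isomorphic to a bounded complex of projective $\cH_K$-modules.

This quotient is the shifted cochain complex of $\Delta_I^K$, with trivial $\cH_K$-action. It therefore has each of its cohomology groups as a direct summand. If one of them is nonzero, then the trivial $\cH_K$-module has finite projective dimension. It is then projective, because $\cH_K$ is self-injective. By Lemma~\ref{lem:basic}(iii) this contradicts $W_K(q)=0$.

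So $\Delta_I^K$ is acyclic over $\FF$, and hence over $\QQ$ by the universal coefficient theorem. The last claim is the Hopf trace formula for $g$.
\end{proof}

We will use the following observation twice. An induced subgraph of a cycle has $\tchi=0$ if and only if it is a nonempty proper arc, and in that case it is acyclic.

\section{Hecke algebra action on the Stanley-Reisner ring of the Boolean algebra}\label{sec:A}

In this section $W=\SS_n$, and we prove Theorem~\ref{thm1}. Part (ii) follows from Theorem~\ref{thm2}(i), since the degrees of $\SS_n$ are $2,\ldots,n$. We write $\alpha=(\alpha_1,\ldots,\alpha_r)$ and $\sigma_i:=\alpha_1+\cdots+\alpha_i$.

\subsection{Critical subsets}
For $K\subseteq S$, call the orbits of $W_K$ on $[n]$ the \emph{blocks} of $K$. Then $\Delta_I^K$ is the order complex of the poset of those unions of blocks whose cardinality lies in $I$.

\begin{lemma}\label{lem:critA}
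The $q$-multinomial coefficient $[S:S\setminus D(\alpha)]$ is nonzero if and only if $\alpha$ satisfies (A1). A set $K$ is critical if and only if all its block sizes lie in $\cM$.
\end{lemma}

\begin{proof}
For $m\geq2$, the cyclotomic polynomial $\Phi_m$ vanishes at $q$ exactly when $m\in\cM$. Its exponent in the multinomial coefficient is $\lfloor n/m\rfloor-\sum_i\lfloor\alpha_i/m\rfloor$. This proves the first claim. It follows that a single block of size $k$ is critical if and only if no composition $(j,k-j)$ satisfies (A1). If $k\in\cM$, then (A1) fails at $m=k$. If $k\notin\cM$, then (A1) holds when $j$ is the largest element of $\cM$ below $k$.
\end{proof}

\subsection{Projective ribbon modules}\label{sec:core}
Call a set of positive integers \emph{closed} if it contains $x-e$ whenever it contains some $x\geq e$. A closed set contains no multiple of $e$. A partition is an $e$-core if and only if its set of first-column hook lengths is closed \cite[\S2.7]{JK}.

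Put $D:=D(\alpha)$ and $D^c:=[n-1]\setminus D$. The partition with rim $\alpha$ has first-column hook lengths $D\cup\{n\}$. The transpose of the partition whose rim is the reverse of $\alpha$ has first-column hook lengths $D^c\cup\{n\}$. So Theorem~\ref{thm1}(i) is contained in the next result.

\begin{proposition}\label{prop:core}
The following are equivalent:
\begin{itemize}
\item[(a)] $Q_\alpha$ is projective;
\item[(b)] $G\cup\{n\}$ is closed for $G=D$ or for $G=D^c$;
\item[(c)] $\Delta_D^K$ is contractible for every nonempty critical $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:suff} shows that (c) implies (a).

Assume (a). Condition (b) is trivial if $n<e$, so let $n\geq e$. We apply Proposition~\ref{prop:nec} to the primitive set $K$ with $W_K=\SS_e$. If $n=e$, then $\Delta_D^K=\{\emptyset\}$ is not acyclic, so $n>e$. Let $g$ be a cycle on the last $n-e$ letters. Then $W_K$ and $g$ fix just two vertices of $\Delta$, of sizes $e$ and $n-e$, and exactly one of them must lie in $\Delta_D$. So we can choose $G\in\{D,D^c\}$ with $e\notin G$ and $n-e\in G$.

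Next let $0<c<n-e$, and let $g$ have two cycles on the last $n-e$ letters, of lengths $c$ and $n-e-c$. The subcomplex of $\Delta$ fixed by $W_K$ and $g$ is a hexagon. In cyclic order its vertices have sizes
\[
e,\quad e+c,\quad c,\quad n-e,\quad n-e-c,\quad n-c .
\]
The vertices with size in $D$ form a nonempty proper arc, and hence so do those with size in $G$. The latter arc contains the fourth vertex but not the first. If it contains the second, it must therefore contain the third. Thus $e+c\in G$ implies $c\in G$, and (b) holds.

Assume (b), and let $K$ be nonempty and critical. By Lemma~\ref{lem:critA}, some block $b$ has size $a$ divisible by $e$. Since $G\cup\{n\}$ is closed, we have $a\notin G\cup\{n\}$, and $x-a\in G$ for every $x\in G\cup\{n\}$ with $x\geq a$. Let $P$ be the poset of vertices of $\Delta_D^K$. If $G=D$, then $A\mapsto A\setminus b$ is an order-preserving map $P\to P$, the set $[n]\setminus b$ lies in $P$, and
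\[
A\supseteq A\setminus b\subseteq[n]\setminus b .
\]
If $G=D^c$, then $a\in D$, and $x+a\in D$ whenever $x\in D$ and $x+a\leq n$. So $A\mapsto A\cup b$ is an order-preserving map $P\to P$, the set $b$ lies in $P$, and
\[
A\subseteq A\cup b\supseteq b .
\]
Comparable order-preserving maps are homotopic \cite[\S1]{Quillen}. In both cases the identity of $P$ is therefore homotopic to a constant map.
\end{proof}

\begin{corollary}
Let $n=ae+c$ with $a\geq1$ and $0\leq c<e$. The number of compositions $\alpha$ of $n$ with $Q_\alpha$ projective is $0$ if $c=0$, and is $2(a+2)^{c-1}(a+1)^{e-c-1}$ otherwise.
\end{corollary}

\begin{proof}
A closed subset of $[n]$ is a choice of an initial segment in each nonzero residue class modulo $e$. It contains $n$ when the whole class of $n$ is chosen. For $c>0$, the two alternatives in (b) exclude each other, since $e$ lies in $D$ or in $D^c$.
\end{proof}

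\subsection{Admissible compositions}
Let $\cN$ be a subset of $\cM$ containing $1$. We say that a sequence of nonnegative integers is \emph{$\cN$-admissible} if it satisfies (A1) and (A2) with $\cN$ in place of $\cM$. This property is preserved when $\cN$ shrinks, when the sequence is reversed, and when we pass to a consecutive subsequence.

Let $B$ be a finite set whose elements have positive integer weights with sum $n$. Let $P(B,\alpha)$ be the poset of subsets of $B$ with total weight in $D(\alpha)$. A subset of weight $\sigma_i$ is said to have \emph{rank} $i$.

\begin{lemma}\label{lem:CM}
If all weights lie in $\cN$ and $\alpha=(\alpha_1,\ldots,\alpha_r)$ is an $\cN$-admissible composition of $n$, then $\tH_i(P(B,\alpha))=0$ for all $i<r-2$.
\end{lemma}

\begin{proof}
We use induction on $|B|$, and we may assume $r\geq2$. Let $b\in B$ have the largest weight $m$, and shrink $\cN$ so that $m=\max\cN$. By (A1), any collection of parts smaller than $m$ has sum smaller than $m$. Since $n\geq m$, the interval
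\[
N_\alpha(m,\infty)=\{i:\alpha_i\geq m\}=[j,k]
\]
is nonempty. The intervals $N_\alpha(u,m)$, for $u\in\cN$ with $u<m$, are nested. Reversing $\alpha$ replaces $P(B,\alpha)$ by its dual, so we may assume that each of these intervals is empty or contains an index that is at least $j$.

Let $\alpha'$ be obtained from $\alpha$ by subtracting $m$ from $\alpha_j$. We claim that $\alpha'$ is $\cN$-admissible. No residue modulo an element of $\cN$ has changed, so only the sets
\[
N_\alpha(u,\infty)=[j,k]\cup N_\alpha(u,m)
\]
can change; here we put $N_\alpha(m,m):=\emptyset$. Such a set can lose only the index $j$, and only if $j\notin N_\alpha(u,m)$. In that case $N_\alpha(u,m)$ is empty or lies to the right of $j$, so $j$ is the left end of $N_\alpha(u,\infty)$. This proves the claim. In particular the nonzero entries of $\alpha'$ are consecutive, so $\alpha'_j=0$ forces $j=1$ or $j=r$.

Now filter $P:=P(B,\alpha)$ by the subposets
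\[
P_h:=\{A\in P: b\in A\ \text{ or }\ \operatorname{rank}A<h\},\qquad j\leq h\leq k .
\]
An element of rank less than $j$ has weight less than $m$, so it does not contain $b$. The complement of an element of rank at least $k$ has weight less than $m$, so such an element contains $b$. Hence $P_k=P$.

If $\alpha_j'>0$, then deleting $b$ gives an isomorphism $P_j\cong P(B\setminus\{b\},\alpha')$. If $\alpha'_j=0$, then $P_j$ has the least element $\{b\}$ when $j=1$, and the greatest element $B\setminus\{b\}$ when $j=r$. In all cases $\tH_i(P_j)=0$ for $i<r-2$.

For $j\leq h<k$, the poset $P_{h+1}$ is obtained from $P_h$ by adding the elements $A$ of rank $h$ with $b\notin A$. These form an antichain. The link of such an $A$ in $P_{h+1}$ is the join of a lower part and an upper part. The lower part is $P(A,(\alpha_1,\ldots,\alpha_h))$, which has no homology below degree $h-2$ by induction.

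The upper part consists of the elements of $P$ containing $A\cup\{b\}$. We claim that it has no homology below degree $r-h-2$. This is trivial if $h+1=r$, so let $h+1<r$. If $\alpha_{h+1}=m$, the upper part has a least element. Otherwise $\alpha_{h+1}>m$, and the upper part is isomorphic to
\[
P\bigl(B\setminus(A\cup\{b\}),\ (\alpha_{h+1}-m,\alpha_{h+2},\ldots,\alpha_r)\bigr).
\]
This composition is $\cN$-admissible, because subtracting $m$ from the first entry of a sequence can remove only the first index from the sets in (A2). So the claim follows by induction.

Hence each link has no homology below degree $r-3$. The exact sequence
\[
\tH_i(P_h)\to\tH_i(P_{h+1})\to\bigoplus_A\tH_{i-1}(\operatorname{link}A)
\]
carries the vanishing for $i<r-2$ from $P_j$ to $P_k=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(iii)]
For $m<m'$ as in (A2), put
\[
\mu(x):=\frac{(x\bmod m')-(x\bmod m)}{m},
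\]
so that $N_\alpha(m,m')=\{i:\mu(\alpha_i)>0\}$. If (A1) holds, then the residues modulo $m$ and $m'$, and hence $\mu$, are additive on sums of parts of $\alpha$ with distinct indices.

Suppose that $\alpha$ is admissible. By this additivity, every $\beta\cleq\alpha$ is admissible. Let $K$ be critical, and let $B$ be its set of blocks, weighted by size. Then $\Delta^K_{D(\beta)}$ is the order complex of $P(B,\beta)$. Lemmas~\ref{lem:critA} and~\ref{lem:CM} give condition (c) of Theorem~\ref{thm2}(iii), so $\FF[\cB_n]/I_\alpha\cong M_\alpha$.

Conversely, suppose that this isomorphism holds. Then (A1) holds by Proposition~\ref{prop:iso} and Lemma~\ref{lem:critA}. Suppose that (A2) fails for $m<m'$. Then there is an index $j$ such that $\mu(\alpha_j)=0$, while $\mu$ is positive on some earlier part and on some later part. Thus $1<j<r$, and
\[
0<c:=\mu(\sigma_{j-1})=\mu(\sigma_j)<\mu(n).
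\]
Choose a critical set $K$ with $\lfloor n/m'\rfloor$ large blocks of size $m'$, with $\mu(n)$ medium blocks of size $m$, and with $n\bmod m$ small blocks of size $1$. The small blocks have total size less than $m$, and the small and medium blocks together have total size less than $m'$. So a union of blocks of cardinality $x$ contains exactly $\mu(x)$ medium blocks.

Let $I:=\{\sigma_{j-1},\sigma_j\}$. Every vertex of the graph $\Delta_I^K$ contains exactly $c$ medium blocks, and adjacent vertices contain the same ones. If the graph has a vertex, then by symmetry every choice of $c$ medium blocks occurs. So the graph is empty or disconnected. This contradicts condition (c) of Theorem~\ref{thm2}(iii).
\end{proof}

\section{Projective components in the other types}\label{sec:other}

In this section we prove Theorem~\ref{thm3}. We view $\Delta$ as the triangulation of the unit sphere in the reflection representation cut out by the reflecting hyperplanes. The fixed subcomplex $\Delta^L:=\Delta_S^L$ is a sphere of dimension $|S|-|L|-1$. The antipode of a vertex of type $s$ has type $s^*:=w_0sw_0$, and we call $s\mapsto s^*$ the \emph{opposition}. In particular, if $S\setminus L=\{s\}$, then $\Delta^L$ consists of two vertices, of types $s$ and $s^*$.

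\begin{lemma}\label{lem:other}
\begin{itemize}
\item[(i)] Suppose that $W_L(q)=0$ and that the longest element of $W_L$ acts as $-1$ on the span of the roots of $W_L$. If $Q_I$ is projective, then $\tchi(\Delta_I^L)=0$.
\item[(ii)] If $S$ is primitive, then no $Q_I$ is projective.
\item[(iii)] Suppose that exactly one degree of $W$ is divisible by $e$, and that this degree equals $e$. Then every nonempty critical set is primitive. Hence $Q_I$ is projective if and only if $\Delta_I^K$ is acyclic for every primitive $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Proposition~\ref{prop:nec} to a primitive $K\subseteq L$ and the longest element $g$ of $W_L$. This element is central in $W_L$ and has the same fixed space as $W_L$. Part (ii) follows from the same proposition, since $\Delta^S=\{\emptyset\}$.

For (iii), a nonempty critical $K$ contains a primitive $K_0$. Each of the polynomials $[e]_z$, $W_{K_0}(z)$, $W_K(z)$, $W(z)$ divides the next, and $W(z)/[e]_z$ does not vanish at $q$. So $[K:K_0]\ne0$, which forces $K=K_0$. The last claim follows from Propositions~\ref{prop:suff} and~\ref{prop:nec}.
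\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $w_0=-1$, then no $Q_I$ is projective, by Lemma~\ref{lem:other}(i) with $L=S$. This leaves $I_2(m)$ with $m\geq5$ odd, $D_n$ with $n\geq5$ odd, and $E_6$. In each case $e$ divides a degree of $W$.

\emph{Type $I_2(m)$.} The degrees are $2$ and $m$. If $e$ divides $m$, then $S$ is primitive. Otherwise $e=2$ and Lemma~\ref{lem:other}(iii) applies. The primitive sets are the two singletons, and for each of them $\Delta^K$ has one vertex of each type. This gives (a).

\emph{Type $D_n$.} The degrees are $2,4,\ldots,2n-2$ and $n$, and the opposition exchanges only the two fork nodes. Let $L$ be of type $D_{n-1}$. Its longest element acts as $-1$ on its roots, and $\Delta^L$ consists of two vertices of the same type. So $\tchi(\Delta_I^L)=\pm1$ for every $I$. By Lemma~\ref{lem:other}(i), a projective $Q_I$ can exist only if $e$ divides none of $2,4,\ldots,2n-4,n-1$. Then $e\geq n$, so $e=2n-2$ or $e=n$.

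If $e=2n-2$, then $S$ is primitive. If $e=n$, then Lemma~\ref{lem:other}(iii) applies. The primitive sets are the two subsets of type $A_{n-1}$, and for each of them the two vertices of $\Delta^K$ have the two fork types. This gives (b).

\emph{Type $E_6$.} The diagram is the path $1,3,4,5,6$, with $2$ attached to $4$. The degrees are $2,5,6,8,9,12$, and the opposition exchanges $1$ with $6$ and $3$ with $5$. The irreducible proper parabolic subgroups have types $A_1,\ldots,A_5$, $D_4$, $D_5$, so their degrees are at most $8$. Hence $S$ is primitive if $e=9$ or $e=12$.

Let $e\in\{2,3,4,6\}$. The set $L=\{2,3,4,5\}$ has type $D_4$, with degrees $2,4,4,6$, so Lemma~\ref{lem:other}(i) applies to it. The stabilizer of any edge of the circle $\Delta^L$ is $W_L$, and $L$ is the only subset of type $D_4$. So every edge has type $\{1,6\}$. Thus $\Delta^L$ is a cycle with at least four vertices, of alternating types. No $\Delta_I^L$ is a nonempty proper arc, so no $Q_I$ is projective.

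Let $e=8$. Then Lemma~\ref{lem:other}(iii) applies, and the primitive sets are the two subsets of type $D_5$. For each of them the vertices of $\Delta^K$ have types $1$ and $6$. This gives (c).

Let $e=5$. Again Lemma~\ref{lem:other}(iii) applies. The primitive sets are the four subsets of type $A_4$, whose complements are $\{2,6\}$, $\{1,2\}$, $\{1,3\}$, $\{5,6\}$. Take $K=S\setminus\{2,6\}$. The nonzero pairs of coefficients of the positive roots at the nodes $2$ and $6$ are $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$. So the reflecting hyperplanes cut the fixed plane of $W_K$ in four lines, and $\Delta^K$ is an octagon.

The two neighbors of a vertex of type $s$ in this octagon are antipodal in the link of that vertex. Their types therefore correspond under the opposition of $W_{S\setminus\{s\}}$. This opposition exchanges $1$ and $6$ when $s=2$, exchanges $2$ and $3$ when $s=1$, exchanges $2$ and $5$ when $s=6$, fixes $1$ when $s=3$, and fixes $6$ when $s=5$. Starting from the edge of type $\{6,2\}$, the vertex types in cyclic order are thus
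\[
6,\ 2,\ 1,\ 3,\ 1,\ 2,\ 6,\ 5 .
\]
All four complements above occur as types of edges. So the four primitive parabolic subgroups are conjugate, and they give the same condition on $I$. The sequence is symmetric about the axis through the vertices of types $3$ and $5$. Hence $\Delta_I^K$ is a nonempty proper arc exactly when it is a proper arc centered at one of these two vertices. These arcs give the eight sets in (d).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm2}(ii)]
Suppose that $Q_I$ is projective and that $K$ is nonempty and critical, so that $W(q)=0$. If $W$ has type A, then $\Delta_I^K$ is acyclic by Proposition~\ref{prop:core}. If $W$ is irreducible of another type, then we are in one of the cases of Theorem~\ref{thm3}. In those cases $K$ is primitive by Lemma~\ref{lem:other}(iii), so Proposition~\ref{prop:nec} applies.

In general, let $S_1$ be an irreducible component of $S$ that meets $K$. Then $K\cap S_1$ is critical. The module $Q_I$ is the tensor product of the corresponding nonzero modules for the components of $S$. Its restriction to $\cH_{S_1}$ is therefore a direct sum of copies of the module for $I\cap S_1$, which is thus projective. Finally, $\Delta_I^K$ is the join of the corresponding complexes for the components. The factor for $S_1$ is acyclic, so the join is acyclic.
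\end{proof}

\section{Remarks and questions for future research}\label{sec:remarks}

\subsection{Ribbon Schur functions}
For $q=1$ and $\FF=\QQ$, the Frobenius characteristic of $Q_\alpha$ is the ribbon Schur function $s_\alpha$. By the Hopf trace formula, the character value at $g$ is, up to sign, the reduced Euler characteristic of the subcomplex of $\Delta_{D(\alpha)}$ fixed by $g$. The argument of \S\ref{sec:core} thus gives the following for every integer $e\geq2$. The function $s_\alpha$ is a polynomial in the power sums $p_k$ with $e\nmid k$ if and only if $\alpha$ or its reverse is the rim of an $e$-core.

\subsection{Splitting outside type A}
Theorem~\ref{thm2}(iii) decides whether $R_J\cong C_J$ for every $W$, by a finite computation. We have turned it into an explicit list only in type A. There the proof shows that, once $[S:S\setminus J]\ne0$, it suffices to test the sets $I'\subseteq J$ with $|I'|=2$. Does the same hold for every finite Coxeter group?

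\end{document}
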